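\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\hd}[5]{\textup{(#1)}\,
\begin{array}{ccccc}
& & 1 & & \\
& #2 & #3 & #2 & \\
0 & #4 & #5 & #4 & 0\\
& #2 & #3 & #2 & \\
& & 1 & &
\end{array}}

\title[Rationally elliptic K\"ahler fourfolds]{Hodge diamonds of rationally elliptic K\"ahler fourfolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Su and Yang on the Hodge diamonds of compact K\"ahler fourfolds with elliptic homotopy type. The proof counts the relations of the cohomology ring by degree and by Hodge type. One converse clause of the original statement is false. We give a counterexample and replace that clause by a necessary and sufficient condition.
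\end{abstract}

\maketitle

\section{Introduction}

A simply connected closed manifold $M$ has \emph{elliptic homotopy type}, or is \emph{rationally elliptic}, when the vector space $\pi_*(M)\otimes\Q$ has finite dimension. The basic examples are the simply connected homogeneous spaces of compact Lie groups, among them the complex projective spaces $\PP^n$, the smooth quadrics $Q^n$ and their products. By work of Halperin \cite{Hal} and of Friedlander and Halperin \cite{FH}, ellipticity leaves little freedom for the cohomology of $M$. Herrmann \cite{Her} used this to obtain classification results in low dimensions.

For a K\"ahler manifold one can ask how ellipticity is reflected in the Hodge numbers. Amor\'os and Biswas \cite{AB} answered this up to complex dimension $3$, and Su and Yang \cite[Theorem 1.1]{SY} treated dimension $4$. Our aim is a short proof of the theorem of Su and Yang. We prove every assertion in it except one, which is false and is corrected in (4) and (5) below.

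\begin{Theorem}\label{thm:main}
Let $X$ be a simply connected compact K\"ahler fourfold.
\begin{enumerate}
\item If $X$ is rationally elliptic, then $H^{\mathrm{odd}}(X;\Q)=0$.
\item If $X$ is rationally elliptic, then the even rows of its Hodge diamond form one of the arrays
{\small\setlength{\arraycolsep}{3.5pt}
\begin{gather*}
\hd{a}{0}{1}{0}{1}\qquad \hd{b}{0}{1}{0}{2}\qquad \hd{c}{0}{2}{0}{2}\\[1ex]
\hd{d}{0}{2}{0}{3}\qquad \hd{e}{0}{3}{0}{4}\qquad \hd{f}{0}{4}{0}{6}\\[1ex]
\hd{g}{1}{2}{2}{2}
\end{gather*}}
\item Each of \textup{(a)--(f)} occurs for a rationally elliptic $X$.
\item Suppose that $H^{\mathrm{odd}}(X;\Q)=0$. If the diamond of $X$ is \textup{(a)}, \textup{(b)} or \textup{(c)}, then $X$ is rationally elliptic. It has the real homotopy type of $\PP^4$ in case \textup{(a)} and of $Q^4$ in case \textup{(b)}. If the diamond is \textup{(d)}, then $X$ is rationally elliptic if and only if $H^4(X;\Q)$ is spanned by products of classes of degree $2$.
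\item The blow-up of $Q^4$ at a point has no odd cohomology and has diamond \textup{(d)}, but it is not rationally elliptic.
\end{enumerate}
\end{Theorem}

\begin{remark}
In \cite[Theorem 1.1]{SY} diamond (d) is said to imply ellipticity with no further hypothesis. Part (5) disproves this. The argument given there takes the condition on $H^4$ from \cite[Lemma 4.3]{SY}, a lemma in which $X$ is already assumed to be elliptic. A similar condition appears in Herrmann's characterization of elliptic $6$-manifolds with $b_2=2$ \cite{Her}.
\end{remark}

\begin{remark}
Like the original theorem, Theorem \ref{thm:main} does not decide whether (g) occurs. Yang \cite{Yang} studies this question for fourfolds embedded in $\PP^8$.
\end{remark}

The proof in \cite{SY} rests on two theorems valid in higher dimensions as well, one on exponents and one on Hodge levels \cite[Theorems 3.2 and 4.1]{SY}. These use the formality of K\"ahler manifolds, the associated pure model and the Hodge bigrading of the minimal model. The proof then runs through Herrmann's list of exponents in real dimension $8$, and computes the rings for (c) and (d) separately.

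None of these steps is needed here. One application of the dimension formula shows that the cohomology ring has as many relations as generators, and from then on the classification takes place in this ring. The main point is Lemma \ref{lem:types}: when the generators have degree $2$, the generators of each Hodge type require their own relations, and this uses up all the relations. The Hodge numbers can then be read off. For the converse, a single argument with Poincar\'e duality covers both (c) and (d). The standard results that we quote are stated in \S\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

Our references are \cite{FHT} for rational homotopy theory and \cite[Chapter 6]{Voi} for Hodge theory. In this section $M$ is a simply connected closed smooth manifold.

\subsection{Minimal models and exponents}
The minimal model $(\wedge V,d)$ of $M$ is a free graded commutative algebra on $V^i\cong\operatorname{Hom}(\pi_i(M),\Q)$, $i\ge2$, with decomposable differential and with cohomology $H^*(M;\Q)$. Its tensor product with $\R$ is the minimal model of the de Rham algebra of $M$ \cite{Sul}. The \emph{real homotopy type} of $M$ is the isomorphism class of this real model.

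If $M$ is rationally elliptic, write the degrees of a homogeneous basis of $V$ as
$$2a_1\ge\dots\ge2a_q\ge 2,\qquad 2e_1-1\ge\dots\ge 2e_r-1\ge3 .$$
The numbers $(a_1,\dots,a_q;e_1,\dots,e_r)$ are the \emph{exponents} of $M$. We keep the letter $b$ for Betti numbers. The following classical theorem is also the starting point of \cite{SY}.

\begin{Theorem}[\cite{FH}, \cite{Hal}; see {\cite[\S32]{FHT}}]\label{thm:FH}
Let $M$ be rationally elliptic.
\begin{enumerate}
\item We have $q\le r$, $e_i\ge 2a_i$ for $i\le q$, and
$$\dim M=\sum_{j=1}^r(2e_j-1)-\sum_{i=1}^q(2a_i-1).$$
\item If $q=r$, then $H^*(M;\Q)\cong\Q[x_1,\dots,x_q]/(f_1,\dots,f_q)$, where $x_i$ has degree $2a_i$, $f_j$ is homogeneous of degree $2e_j$, and $f_1,\dots,f_q$ is a regular sequence.
\end{enumerate}
\end{Theorem}

\subsection{Pure models}
There is a well-known converse to (2). Amor\'os and Biswas, and after them Su and Yang, prove ellipticity with the same Koszul complex.

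\begin{Lemma}\label{lem:koszul}
Suppose that $H^*(M;\R)\cong\R[x_1,\dots,x_q]/(f_1,\dots,f_q)$, where the $x_i$ have positive even degrees and the $f_j$ are a regular sequence of homogeneous elements without linear terms. Then $M$ is rationally elliptic, and this presentation determines its real homotopy type.
\end{Lemma}

\begin{proof}
Let $K=\R[x_1,\dots,x_q]\otimes\wedge(y_1,\dots,y_q)$, with $dx_i=0$ and $dy_j=f_j$. This is the Koszul complex of a regular sequence, so its cohomology is the given quotient ring. Send each $x_i$ to a closed form $\xi_i$ representing it, and $y_j$ to a form whose differential is $f_j(\xi_1,\dots,\xi_q)$. This defines a quasi-isomorphism from $K$ to the de Rham algebra. Hence the finitely generated algebra $K$ is the real minimal model of $M$.
\end{proof}

\subsection{K\"ahler fourfolds}\label{sec:kahler}
Let $X$ be a compact K\"ahler fourfold with K\"ahler class $\omega$, so that $\int_X\omega^4>0$. By the Hodge symmetries, the even rows of the diamond are determined by the rows of $H^2$ and $H^4$. By the Hard Lefschetz theorem, $\omega^2\colon H^2\to H^6$ is bijective. In particular $\omega\colon H^2\to H^4$ is injective and $b_4\ge b_2\ge1$.

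We use two cases of the Hodge--Riemann relations. First, $\sigma\bar\sigma\ne0$ for every nonzero $\sigma\in H^{2,0}$. Second, $\int_Xx^2>0$ for every nonzero real class $x$ in $P^{2,2}=\{x\in H^{2,2}:\omega x=0\}$. The Lefschetz decomposition $H^{2,2}=\omega H^{1,1}\oplus P^{2,2}$ is orthogonal, so
\begin{equation}\label{eq:HR}
h^{1,1}=1\ \Longrightarrow\ \int_Xx^2>0\ \text{ for all real }x\in H^{2,2}\setminus\{0\}.
\end{equation}

\section{Exponents}\label{sec:exp}

In this section $X$ is a rationally elliptic compact K\"ahler fourfold. We write $H^2\cdot H^2\subset H^4$ for the span of the products of classes of degree~$2$. Since $b_2\ge1$ we have $q\ge1$, and Theorem \ref{thm:FH}(1) reads
\begin{equation}\label{eq:dim}
8=2\sum_{i\le q}(e_i-a_i)+\sum_{j>q}(2e_j-1),\qquad e_i-a_i\ge a_i\ge1 .
\end{equation}

\begin{Lemma}\label{lem:qr}
We have $q=r$.
\end{Lemma}

\begin{proof}
Suppose that $r>q$. The last sum in \eqref{eq:dim} is even, and its terms are odd and at least $3$. So \eqref{eq:dim} must be $8=2+3+3$, and the exponents are $(1;2,2,2)$. The minimal model then has one generator $x$ of degree $2$ and three generators $y_j$ of degree $3$, with $dx=0$ and $dy_j\in\Q x^2$. As $\omega^2\neq0$, the element $x^2$ is not exact. Hence $d=0$, and $H^*(X;\Q)$ contains the polynomial ring $\Q[x]$, which is absurd.
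\end{proof}

Theorem \ref{thm:FH}(2) now gives a presentation
\begin{equation}\label{eq:ci}
H^*(X;\Q)=\Q[x_1,\dots,x_q]/(f_1,\dots,f_q),
\end{equation}
and \eqref{eq:dim} gives $\sum a_i\le\sum(e_i-a_i)=4$.

\begin{Proposition}\label{prop:betti}
The pair $(b_2,b_4)$ is one of
$$(1,1),\quad(1,2),\quad(2,2),\quad(2,3),\quad(3,4),\quad(4,6).$$
The subspace $H^2\cdot H^2$ has codimension at most $1$ in $H^4$, and it equals $H^4$ if $(b_2,b_4)=(2,3)$. If $b_2\ge3$, the exponents are $(1,1,1;3,2,2)$ or $(1,1,1,1;2,2,2,2)$.
\end{Proposition}

\begin{proof}
In \eqref{eq:ci} there are $b_2$ generators of degree $2$. Let $s$ and $t$ be the numbers of generators and of relations of degree $4$. Then $H^2\cdot H^2$ has codimension at most $s$, and
$$b_2+2s\le4,\qquad b_2\le b_4=\binom{b_2+1}{2}+s-t .$$
In particular $s\le1$. If $b_2=1$, then $b_4$ is $1$ or $2$. If $b_2=2$ and $s=0$, then $b_4$ is $2$ or $3$. If $b_2=2$ and $s=1$, the exponents can only be $(2,1,1;4,2,2)$, so $b_4=2$. If $b_2\ge3$, then $\sum a_i\le4$ forces all $a_i=1$. The equation $\sum(e_i-1)=4$ then leaves the two stated lists, which give $b_4=6-2$ and $b_4=10-4$.
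\end{proof}

\section{Hodge diamonds}\label{sec:hodge}

We pass from Betti numbers to Hodge numbers by sorting the relations in \eqref{eq:ci} according to type. The next lemma is a bigraded form of the counting argument behind the arithmetic condition of \cite{FH}.

\begin{Lemma}\label{lem:types}
Let $S$ be a bigraded polynomial ring over $\CC$ in $k$ variables, each of type $(2,0)$, $(1,1)$ or $(0,2)$. Let $k_\tau$ be the number of variables of type $\tau$. Suppose that $f_1,\dots,f_k$ are nonconstant and bihomogeneous, and that $S/(f_1,\dots,f_k)$ has finite dimension over $\CC$. Then, for each of the three types $\tau$, exactly $k_\tau$ of the $f_j$ have type a multiple of $\tau$.
\end{Lemma}

\begin{proof}
Set the variables of type different from $\tau$ equal to zero. The quotient ring remains finite dimensional, so at least $k_\tau$ of the $f_j$ remain nonzero, by Krull's height theorem. Their types are multiples of $\tau$. No $f_j$ is counted for two different $\tau$, and $\sum k_\tau=k$. So all three bounds are equalities.
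\end{proof}

\begin{Proposition}\label{prop:diamond}
Let $X$ be a rationally elliptic compact K\"ahler fourfold. Its diamond is one of \textup{(a)--(f)} if $h^{2,0}=0$, and is \textup{(g)} otherwise.
\end{Proposition}

\begin{proof}
If $h^{2,0}=0$, then $H^2\cdot H^2\subset H^{2,2}$, so Proposition \ref{prop:betti} gives
$$2(h^{4,0}+h^{3,1})=b_4-h^{2,2}\le1 .$$
Thus $h^{4,0}=h^{3,1}=0$, and the six pairs $(b_2,b_4)$ give (a)--(f).

Suppose that $h^{2,0}>0$. Since $h^{1,1}\ge1$ and $b_2\le4$, the space $H^{2,0}$ is spanned by one class $\sigma$, and $h^{1,1}=b_2-2$ is $1$ or $2$. By Proposition \ref{prop:betti}, $H^*(X;\CC)=S/I$, where $S$ is the symmetric algebra on $H^2(X;\CC)$ and $I$ is minimally generated by $b_2$ polynomials. At most one of these is cubic, and the others are quadratic. The cup product respects types, so $I$ is bigraded. Lifting a bihomogeneous basis of $I/S^{>0}I$, we may take the generators to be bihomogeneous.

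By Lemma \ref{lem:types} they are, up to scalars, a power of $\sigma$, a power of $\bar\sigma$, and $h^{1,1}$ polynomials of types $(p,p)$. At least one of the two powers is a square, so by conjugation $\sigma^2=\bar\sigma^2=0$ in cohomology. Moreover $I$ has no nonzero element of type $(3,1)$. Since $S^{4,0}=\CC\sigma^2$ and $S^{3,1}=\sigma H^{1,1}$, we obtain
$$h^{4,0}=0,\qquad h^{3,1}=h^{1,1}.$$
Now $\sigma\bar\sigma$ is a nonzero real class of type $(2,2)$ with square zero, so $h^{1,1}\ne1$ by \eqref{eq:HR}. Therefore $h^{1,1}=h^{3,1}=2$, $(b_2,b_4)=(4,6)$ and $h^{2,2}=2$. This is (g).
\end{proof}

For the converse we need a special case of the fact, going back to Macaulay and Serre, that Gorenstein quotients of codimension two are complete intersections (see \cite[Chapter 21]{Eis}). We include a direct proof. In this lemma $u$ and $v$ have degree $1$.

\begin{Lemma}\label{lem:two}
Let $A=\R[u,v]/I$ be a graded algebra whose nonzero components $A_0,\dots,A_4$ have dimensions $1,2,n,2,1$, with $n\in\{2,3\}$. If the pairings $A_i\times A_{4-i}\to A_4$ are perfect, then $I$ is generated by two coprime forms, of degrees $n$ and $6-n$.
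\end{Lemma}

\begin{proof}
The least degree of a nonzero form in $I$ is $n$. Choose $0\ne f\in I_n$, and $g\in I_{6-n}$ not divisible by $f$. This is possible because $\dim I_4=4>3$ if $n=2$, and $\dim I_3=2>1$ if $n=3$. Write $f=hf'$ and $g=hg'$ with $f',g'$ coprime, and put $c=\deg h<n$. The Hilbert series of $\R[u,v]/(f',g')$ is
$$\frac{(1-z^{n-c})(1-z^{6-n-c})}{(1-z)^2},$$
a polynomial of degree $4-2c$. If $c>0$, then $(f',g')$ contains every form of degree $4-c$, so $hA_{4-c}=0$. Duality gives $h\in I$, contradicting $c<n$. Hence $f$ and $g$ are coprime, and $\R[u,v]/(f,g)$ has dimension $n(6-n)$. For $n=2,3$ this equals $n+6=\dim A$, so $I=(f,g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from \eqref{eq:ci}, whose generators have even degree. Part (2) is Proposition \ref{prop:diamond}.

(3) The homogeneous projective manifolds
$$\PP^4,\quad Q^4,\quad \PP^1\times\PP^3,\quad \PP^2\times\PP^2,\quad (\PP^1)^2\times\PP^2,\quad (\PP^1)^4$$
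are rationally elliptic and have the diamonds (a)--(f), in this order.

(4) We use real coefficients. In case (a) the cohomology ring is $\R[\omega]/(\omega^5)$. In case (b), by \eqref{eq:HR} the line $P^{2,2}$ has a real generator $x$ with $x^2=\omega^4$. This gives a surjection
$$\R[\omega,x]/(\omega x,\ x^2-\omega^4)\longrightarrow H^*(X;\R).$$
The source is spanned by $1,\omega,\dots,\omega^4,x$ and the target has dimension $6$, so the map is bijective. The two relations are coprime and hence form a regular sequence. By Lemma \ref{lem:koszul}, $X$ is elliptic in both cases, and its real homotopy type depends only on the diamond. By (3) this type is that of $\PP^4$ or $Q^4$, respectively.

Next let the diamond be (c) or (d), and assume that $H^4=H^2\cdot H^2$. In case (c) this is automatic, since $H^4=\omega H^2$. As $H^6=\omega^2H^2$ and $H^8=\R\omega^4$, the ring is generated by the two-dimensional space $H^2$. Poincar\'e duality and Lemmas \ref{lem:two} and \ref{lem:koszul} show that $X$ is elliptic. Conversely, an elliptic $X$ with diamond (d) satisfies $H^4=H^2\cdot H^2$ by Proposition \ref{prop:betti}.

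(5) The blow-up $Y$ of $Q^4$ at a point is projective and simply connected. Blowing up a point adds $1$ to each of $h^{1,1}$, $h^{2,2}$, $h^{3,3}$ and changes no other Hodge number. So $Y$ has no odd cohomology and has diamond (d). The space $H^2(Y;\Q)$ is spanned by the pull-back $\eta$ of the hyperplane class and the class $\varepsilon$ of the exceptional divisor. A general hyperplane misses the point, so $\eta\varepsilon=0$. Thus $H^2\cdot H^2$ is spanned by $\eta^2$ and $\varepsilon^2$, while $b_4(Y)=3$. By (4), $Y$ is not rationally elliptic.
\end{proof}

\end{document}
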